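\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\bF{\mathbf F}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\phi{\varphi}
\def\kappa{\varkappa}
\def\le{\leqslant}
\def\ge{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\numberwithin{equation}{section}
\newcommand{\punct}[1]{\medskip\refstepcounter{subsection}{\bf\thesubsection. #1.}}

\begin{document}

\begin{center}
{\Large\bf Piece-wise hypergeometric orthogonal systems\\[2pt]
and Euler's beta integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
We give a short proof of Neretin's orthogonality relations for the
piece-wise hypergeometric functions that play the role of Jacobi
polynomials of degree $n+\theta$. The two pieces of such a function are
given by a single Euler integral. The scalar product then becomes a triple
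integral, which splits into two beta integrals and the integral of a power.
This yields the orthogonality and the norms together, for all admissible
complex parameters. From the same identity we derive the Plancherel theorem,
without using differential operators. For $|\alpha|>\beta+1$ that theorem
needs one more discrete term than was originally stated.
}

\section{Formulation of results}

The statements are in Subsections \ref{s-system} and \ref{s-expansion}.
In \ref{s-corrections} and \ref{s-earlier} we compare them, and their
proofs, with Neretin's paper \cite{Ner}.

\punct{Two formulae of Euler. Preliminaries}
Let $F={}_2F_1$. The regularized series
$$
\bF[a,b;c;x]=\frac{F[a,b;c;x]}{\Gamma(c)}
=\sum_{j\ge0}\frac{(a)_j(b)_j}{j!\,\Gamma(c+j)}\,x^j,\qquad 0\le x<1,
$$
is entire in $a,b,c$. We need only two hypergeometric identities
(see \cite{AAR}, Theorems 2.2.1 and 2.2.5):
\begin{gather}
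\int_0^1\tau^{b-1}(1-\tau)^{c-b-1}(1-x\tau)^{-a}d\tau
=\Gamma(b)\Gamma(c-b)\,\bF[a,b;c;x],
\label{euler1}\\
\bF[a,b;c;x]=(1-x)^{c-a-b}\,\bF[c-a,c-b;c;x].
\label{euler2}
\end{gather}
The first one requires $\Re c>\Re b>0$.

\punct{The orthogonal system}\label{s-system}
Let $\alpha,\beta,\theta\in\C$ satisfy
$|\Re\alpha|<1$, $\Re\beta>-1$, $0\le\Re\theta<1$. Put
$$
\rho=\frac{\alpha+\beta+1}2,\qquad w(x)=x^\beta|1-x|^\alpha,\qquad
\kappa(t)=\frac{\sin\pi(t+\alpha)}{\sin\pi t}.
$$
Let $k(x)=1$ for $x<1$ and $k(x)=\kappa(\theta)$ for $x>1$, and set
\begin{equation}
\{f,g\}=\int_0^\infty f(x)g(x)\,k(x)w(x)\,dx.
\label{form}
\end{equation}
Write
\begin{align*}
P_p(x)&=\bF[-p,\,p+2\rho;\,\beta+1;\,x],\\
Q_p(x)&=x^{-p-2\rho}\,\bF[p+\alpha+1,\,p+2\rho;\,2p+2\rho+1;\,1/x].
\end{align*}
Neretin's functions are $\Phi_p=\Gamma(2p+2\rho+1)\,\phi_p$, where
\begin{equation}
\phi_p(x)=
\begin{cases}
P_p(x),&0<x<1,\\[4pt]
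\dfrac{\Gamma(p+\alpha+1)}{\Gamma(-p)}\,Q_p(x),&x>1.
\end{cases}
\label{phi}
\end{equation}
Call $p$ {\it admissible} if $p\in\theta+\Z$, $\Re(p+\rho)>0$, and
(\ref{phi}) is defined, that is, $p+\alpha+1$ is not a pole of $\Gamma$.
For $\theta=0$ the constant $\kappa(\theta)$ is undefined. In that case one
takes $p\ge0$; then $\phi_p$ vanishes for $x>1$, and (\ref{form}) is read as
an integral over $(0,1)$.

\smallskip

{\sc Theorem 1} (\cite{Ner}, Theorem 1). {\it For admissible $p\ne q$ we
have $\{\Phi_p,\Phi_q\}=0$. For every admissible $p$,}
$$
\{\Phi_p,\Phi_p\}=
\frac{\Gamma(2p+\alpha+\beta+2)^2\,\Gamma(p+\alpha+1)\,\Gamma(p+1)}
{(2p+\alpha+\beta+1)\,\Gamma(p+\beta+1)\,\Gamma(p+\alpha+\beta+1)}.
$$

The value $\alpha=0$, excluded in \cite{Ner}, is allowed here and below.

\punct{The Plancherel theorem}\label{s-expansion}
Suppose that the parameters are real and $0<\kappa(\theta)<\infty$, that is,
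\begin{equation}
0<\theta<1,\qquad 0<\theta+\alpha<1,\qquad \beta>-1.
\label{positive}
\end{equation}
Let $\cH=L^2((0,\infty),kw\,dx)$, so that $\langle f,g\rangle=\{f,\bar g\}$.
For $s>0$ put $\Psi_s(x)=F[\rho+is,\rho-is;\beta+1;x]$ if $x<1$, and
\begin{multline}
\Psi_s(x)=\frac{2\Gamma(\beta+1)}{\sin\pi(\theta+\alpha)}
\Re\Bigl\{
\frac{\Gamma(-2is)\sin\pi(\theta+\rho+is)}{\Gamma(\rho-is)\Gamma(\rho-\alpha-is)}
\\ \times
x^{-\rho-is}F[\rho+is,\,\rho-\beta+is;\,1+2is;\,1/x]\Bigr\}
\label{Psi}
\end{multline}
if $x>1$. Let $\cB$ consist of the $\Phi_p$ with admissible $p$ and, when
$|\alpha|>\beta+1$, of one more function:
$$
\Xi(x)=|1-x|^{-\alpha}\quad\text{if }\alpha>\beta+1,\qquad
\Xi(x)=1/k(x)\quad\text{if }\alpha<-\beta-1.
$$
Let $V$ be the Hilbert space of pairs $(a,h)$, where $a$ is a function on
$\cB$ and $h$ is a function on $(0,\infty)$, with
\begin{gather}
\|(a,h)\|^2=\sum_{\Phi\in\cB}\frac{|a(\Phi)|^2}{\|\Phi\|^2}
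+\frac1{\Gamma(\beta+1)^2}\int_0^\infty|h(s)|^2\,\nu(s)\,ds,
\nonumber\\
\nu(s)=\frac{\sin\pi\theta\,\sin\pi(\theta+\alpha)}{2\pi}
\left|\frac{\Gamma(\rho+is)\,\Gamma(\rho-\alpha+is)}
{\Gamma(2is)\,\sin\pi(\theta+\rho+is)}\right|^2 .
\label{nu}
\end{gather}

{\sc Theorem 2} (\cite{Ner}, Theorem 4, corrected). {\it For $f\in\cH$ with
bounded support, put $a(\Phi)=\langle f,\Phi\rangle$ and
$h(s)=\langle f,\Psi_s\rangle$. The map $U:f\mapsto(a,h)$ extends to a
unitary operator from $\cH$ onto $V$.}

\punct{Discussion: three corrections}\label{s-corrections}
Theorem 2 differs from the statement in the arXiv text of \cite{Ner} in three
places.

a) The function $\Xi$ does not appear there. It cannot be left out, since it
lies in $\cH$ and is orthogonal to all the $\Phi_p$ and $\Psi_s$ (see
\ref{s-products}). It occurs, for example, for $\alpha=3/4$, $\beta=-1/2$,
$\theta=1/8$.

b) The sine in the numerator of (\ref{Psi}) is printed there with $-is$ in
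place of $+is$. The sign can be checked by hand for $\alpha=\beta=-1/2$.
Put $x=\sin^2\xi$ for $x<1$ and $x=\cosh^2\eta$ for $x>1$. The two pieces of
$\sqrt\pi\,\phi_p$ are $\cos2p\xi$ and $-e^{-2p\eta}\sin\pi p$. Those of
$\Psi_s$ are
$$
\cosh2s\xi\qquad\text{and}\qquad
-\tan\pi\theta\,\cosh\pi s\,\cos2s\eta-\sinh\pi s\,\sin2s\eta .
$$
These functions are orthogonal. The other sign reverses the last term and
destroys the orthogonality.

c) The denominator $2\pi$ in (\ref{nu}) is printed there as $4\pi$. That
constant corresponds to integration over all real $s$.

\punct{Discussion: earlier proofs and borrowed ideas}\label{s-earlier}
The only earlier proofs of Theorem 1 that we know are the two in \cite{Ner}.

a) The first writes two piece-wise hypergeometric functions as Barnes
integrals, applies the convolution theorem for the Mellin transform, and
evaluates a third Barnes integral.

b) The second applies Green's formula to a singular boundary problem for the
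hypergeometric operator. The boundary conditions are verified with two
connection formulae at $x=1$, and the norms need a further calculation.

Our identity (\ref{main}) is the one that comes out of proof a), see
\cite{Ner}, 2.8, and the continuation in the parameters is also used there.
What we contribute is an evaluation of (\ref{main}) by positive integrals of
elementary functions. It needs no Barnes integral, integral transform,
connection formula or differential equation. The Euler integrals in
\ref{s-euler} are classical on each of the two intervals. Koornwinder
\cite{Koo} lists all integrals of this kind and traces those of fractional
type to Letnikov.

The Plancherel theorem is obtained in \cite{Ner} from the essential
self-adjointness of the boundary problem and Weyl--Titchmarsh theory, with
the last calculation omitted. We neither use nor reprove the results on that
boundary problem (Theorems 2 and 3 of \cite{Ner}). The plan of our Section 3
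is still modelled on the classical theory \cite{Tit}: the function $m$ below
plays the part of the Weyl function, and the measure comes from its residues
and boundary values. No theorem of that theory is invoked.

\punct{Structure of the paper}
Section 2 contains the whole proof of Theorem 1. Section 3 deduces Theorem 2
from (\ref{main}).

\section{Calculation}

\punct{Reduction to one identity}
Introduce the companion function
$$
\phi^*_q(x)=
\begin{cases}
P_q(x),&0<x<1,\\[4pt]
\dfrac{\Gamma(q+1)}{\Gamma(-q-\alpha)}\,Q_q(x),&x>1.
\end{cases}
$$
The reflection formula $\Gamma(-z)\Gamma(1+z)=-\pi/\sin\pi z$ shows that
\begin{equation}
\phi_q^*(x)=\kappa(q)\,\phi_q(x)\qquad\text{for }x>1.
\label{star}
\end{equation}

{\sc Proposition.} {\it Let $\alpha,\beta,p,q\in\C$ satisfy
\begin{equation}
|\Re\alpha|<1,\qquad\Re\beta>-1,\qquad\Re(p+q+2\rho)>0,
\label{domain}
\end{equation}
and let neither $p+\alpha+1$ nor $q+1$ be a pole of $\Gamma$. Then
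\begin{equation}
\int_0^\infty\phi_p\,\phi_q^*\,w\,dx=
\frac{\Gamma(p+\alpha+1)\,\Gamma(q+1)}
{(p+q+2\rho)\,\Gamma(p+\beta+1)\,\Gamma(q+2\rho)}\cdot
\frac{\sin\pi(p-q)}{\pi(p-q)},
\label{main}
\end{equation}
where the last fraction is $1$ for $p=q$.}

\smallskip

Theorem 1 follows at once. For admissible $p,q$ and $\theta\ne0$ we have
$\kappa(q)=\kappa(\theta)$, so the left-hand side is $\{\phi_p,\phi_q\}$.
This is also true for $\theta=0$, when $\phi_p$ vanishes on $(1,\infty)$.
Since $p-q\in\Z$, the last fraction is $0$ unless $p=q$.

In \ref{s-euler} and \ref{s-triple} we prove (\ref{main}) for real
parameters with
\begin{equation}
p,\ q,\ p+\alpha,\ q+\alpha\in(-1,0),\qquad\beta>1.
\label{small}
\end{equation}
This restriction is removed in \ref{s-convergence}.

\punct{One integral for both pieces}\label{s-euler}
For all $x>0$, $x\ne1$,
\begin{align}
\Gamma(-p)\Gamma(p+\beta+1)\,w(x)\phi_p(x)
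&=\int_0^{\min(1,x)}\frac{t^{p+\beta}(1-t)^{p+\alpha}}{(x-t)^{p+1}}\,dt,
\label{I}\\
\Gamma(-q-\alpha)\Gamma(q+2\rho)\,\phi_q^*(x)
&=\int_{\max(1,x)}^\infty\frac{(y-x)^q\,dy}{y^{q+\beta+1}(y-1)^{q+\alpha+1}}.
\label{J}
\end{align}
Indeed, put $t=\tau\min(1,x)$. By (\ref{euler1}), the integral in (\ref{I})
equals
\begin{align*}
&\Gamma(p+\beta+1)\Gamma(-p)\,x^\beta\,\bF[-p-\alpha,\,p+\beta+1;\,\beta+1;\,x],\\
&\Gamma(p+\beta+1)\Gamma(p+\alpha+1)\,x^{-p-1}\,
\bF[p+1,\,p+\beta+1;\,2p+2\rho+1;\,1/x]
\end{align*}
for $x<1$ and $x>1$ respectively. In both series $c-a-b=\alpha$, and
(\ref{euler2}) gives (\ref{I}). Next put $y=\max(1,x)/\tau$. By
(\ref{euler1}), the integral in (\ref{J}) equals
$\Gamma(q+2\rho)\Gamma(-q-\alpha)P_q(x)$ for $x<1$ and
$\Gamma(q+2\rho)\Gamma(q+1)Q_q(x)$ for $x>1$, as claimed.

\punct{Evaluation of the triple integral}\label{s-triple}
Multiply (\ref{I}) by (\ref{J}) and integrate over $x>0$. On the right we
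get the integral of a positive function over the region $0<t<1<y$, $t<x<y$,
so we may integrate in any order. The integral in $x$ is
$$
\int_t^y(x-t)^{-p-1}(y-x)^q\,dx=B(-p,q+1)\,(y-t)^{q-p}.
$$
In the remaining double integral put $t=uy$. The powers of $y$ cancel, and
it becomes
$$
\int_0^1u^{p+\beta}(1-u)^{q-p}
\int_1^{1/u}(1-uy)^{p+\alpha}(y-1)^{-q-\alpha-1}\,dy\,du .
$$
The inner integral equals
$B(p+\alpha+1,-q-\alpha)\,u^{q+\alpha}(1-u)^{p-q}$. Now the powers of $1-u$
cancel, and only $\int_0^1u^{p+q+2\rho-1}du$ is left. Hence the triple
integral equals
$$
\frac{\Gamma(-p)\Gamma(q+1)}{\Gamma(1+q-p)}\cdot
\frac{\Gamma(p+\alpha+1)\Gamma(-q-\alpha)}{\Gamma(1+p-q)}\cdot
\frac1{p+q+2\rho}.
$$
Divide by the four $\Gamma$-factors on the left of (\ref{I}) and (\ref{J}).
Since $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$, the result is (\ref{main}).

\punct{Convergence and analytic continuation}\label{s-convergence}
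Divide (\ref{main}) by $\Gamma(p+\alpha+1)\Gamma(q+1)$. Then the integrand
and the right-hand side are holomorphic in $(\alpha,\beta,p,q)$ on the convex
domain (\ref{domain}). Near a given point of this domain, choose $\delta$
with
$$
\max(0,\Re\alpha)<\delta<(1+\Re\alpha)/2 .
$$
The series defining $P$ and $Q$ have $a+b-c=\alpha$. By Stirling's formula,
their coefficients are $O(j^{\delta-1})$, locally uniformly in the
parameters. So these series are majorized by a multiple of the binomial
series $(1-z)^{-\delta}$, where $z=x$ or $1/x$. At $0$, $1$ and $\infty$ the
integrand is therefore, respectively,
$$
O(x^{\Re\beta}),\qquad O(|1-x|^{\Re\alpha-2\delta}),\qquad
O(x^{-1-\Re(p+q+2\rho)}).
$$
Thus the integral converges absolutely and locally uniformly, and is
holomorphic on (\ref{domain}). The two sides agree on the nonempty open
subset (\ref{small}) of $\R^4$, hence everywhere. This proves the Proposition
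and Theorem 1.\hfill$\square$

\punct{Comments. Why there are two pieces}
Formula (\ref{I}) is the Rodrigues formula with a Riemann--Liouville
derivative of order $p$. The derivative is applied to
$t^{p+\beta}(1-t)^{p+\alpha}$, extended by zero to $t>1$. A derivative of
integer order preserves the support. One of non-integer order leaves a tail
on $(1,\infty)$, and this tail gives the second piece of $\Phi_p$ with exactly
Neretin's normalization.

\section{The spectral measure}

Assume (\ref{positive}). We check Parseval's identity on the functions
$\phi_q$ with non-real $q$, and then show that there are enough of them.
The convergence of integrals in $x$, and their holomorphic dependence on $q$,
follow from the bounds in \ref{s-convergence}.

\punct{Reduction to $\alpha\ge0$}
Replace $(\alpha,\theta)$ by $(-\alpha,\theta+\alpha)$. This preserves
(\ref{positive}) and $\theta+\rho$, interchanges $\rho$ and $\rho-\alpha$,
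and replaces $k$ by $1/k$. In particular it preserves $\nu$. Multiplication
by $k(x)|1-x|^\alpha$ is a unitary map from the old space $\cH$ onto the new
one. By (\ref{euler2}) and (\ref{star}), it sends $\Phi_p$, $\Psi_s$, $\Xi$
to the new $\Phi_{p+\alpha}$, $\Psi_s$, $\Xi$. So we may assume that
$\alpha\ge0$, and then $\rho>0$.

\punct{Scalar products}\label{s-products}
Let $\Pi$ be the half-plane $\Re q>-\rho$. Put
$$
\lambda_q=(q+\rho)^2,\qquad d(q)=\frac1{\Gamma(-q)\Gamma(q+2\rho)},\qquad
c_t(q)=\frac{\Gamma(q+\alpha+1)\sin\pi(q-t)}{\Gamma(q+\beta+1)\sin\pi t},
$$
and $c=c_\theta$. By the reflection formula, (\ref{main}) reads
\begin{equation}
M(q,r):=\int_0^\infty\phi_q\,\phi_r^*\,w\,dx
=\frac{c_r(q)\,d(r)}{\lambda_r-\lambda_q}.
\label{M}
\end{equation}

{\sc Lemma.} {\it Let $q\ne r$ be points of $\Pi$ at which (\ref{phi}) is
defined, and let $p=-\rho+is$, $s>0$. Then}
\begin{equation}
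\{\phi_q,\phi_r\}=\frac{c(q)d(r)-c(r)d(q)}{\lambda_r-\lambda_q},\qquad
\frac{\{\phi_q,\Psi_s\}}{\Gamma(\beta+1)}=\frac{c(q)d(p)}{\lambda_p-\lambda_q}.
\label{gram}
\end{equation}

{\sc Proof.} Each of the functions $L(t)=1$, $\kappa(t)$, $c_t(q)$ is affine
in $\cot\pi t$. Linear interpolation gives, for $t,t',t-t'\notin\Z$,
\begin{equation}
L(\theta)=A(t,t')L(t)+A(t',t)L(t'),\qquad
A(t,t')=\frac{\sin\pi t\,\sin\pi(\theta-t')}{\sin\pi\theta\,\sin\pi(t-t')}.
\label{interp}
\end{equation}
By continuity we may take $q,r$ generic. The cases $L=1$ and $L=\kappa$,
together with (\ref{star}), give
$$
\{\phi_q,\phi_r\}=A(r,q)M(q,r)+A(q,r)M(r,q).
$$
The third case gives $A(r,q)c_r(q)=c(q)$, because $c_q(q)=0$. This proves
the first formula. For the second, observe that
$$
k\Psi_s/\Gamma(\beta+1)=A(p,\bar p)\,\phi_p^*+A(\bar p,p)\,\phi_{\bar p}^* .
$$
For $x<1$ this holds because $P_p=P_{\bar p}$. For $x>1$ it is the definition
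(\ref{Psi}), after the reflection formula is applied to $\Gamma(p+1)$ and
$\Gamma(1+2is)$. Integrate against $\phi_qw$ and use (\ref{M}) and
(\ref{interp}), noting that $d(\bar p)=d(p)$ and
$\lambda_{\bar p}=\lambda_p$.\hfill$\square$

\smallskip

Let $S$ be the set of zeros of $c$ in $\Pi$. The sine contributes the
admissible $p$. A zero $-\beta-1-j$ of $1/\Gamma(q+\beta+1)$ lies in $\Pi$
exactly when $\alpha>\beta+1+2j$, which forces $j=0$. In that case
$\phi_{-\beta-1}=\Xi/\Gamma(\beta+1)$, by the binomial series. None of these
points is a pole of $\Gamma(q+\alpha+1)$. So the $\phi_p$ with $p\in S$ are
the elements of $\cB$, up to nonzero factors. By (\ref{gram}), they are
orthogonal to each other and to all $\Psi_s$.

For $p\in S$, take $r=p$ and let $q\to p$ in (\ref{gram}):
\begin{equation}
0<\|\phi_p\|^2=-\frac{c'(p)\,d(p)}{2(p+\rho)}.
\label{norm}
\end{equation}
In particular, $p$ is a simple zero of $c$, and $d(p)\ne0$.

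Let $\Sigma=S\cup\{-\rho+is:s>0\}$. Put $\psi_p=\phi_p$ for $p\in S$ and
$\psi_{-\rho+is}=\Psi_s/\Gamma(\beta+1)$. Let $\sigma$ be the measure on
$\Sigma$ with masses $\|\phi_p\|^{-2}$ on $S$ and density $\nu(s)\,ds$ on the
ray. After rescaling, $V=L^2(\sigma)$ and $Uf(p)=\{f,\psi_p\}$; we use this
notation whenever the integrals converge. The functions $\lambda_p$ and
$d(p)$ are real on $\Sigma$, and $d$ has no zeros there.

For non-real $q\in\Pi$ put $f_q=\phi_q/c(q)$, and let $m=d/c$. The Lemma
becomes
\begin{equation}
Uf_q(p)=\frac{d(p)}{\lambda_p-\lambda_q},\qquad
\{f_q,f_r\}=\frac{m(q)-m(r)}{\lambda_q-\lambda_r}.
\label{test}
\end{equation}

\punct{Parseval's identity}
Let $W$ be the linear span of the $f_q$ with $\Re q>0$, $\Im q>0$.

\smallskip

{\sc Lemma.} {\it The map $U$ is an isometry from $W\subset\cH$ into
$L^2(\sigma)$.}

\smallskip

{\sc Proof.} Since $\overline{f_q}=f_{\bar q}$, it suffices to show that
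\begin{equation}
\frac{m(q)-m(r)}{\lambda_q-\lambda_r}
=\int_\Sigma\frac{d(p)^2}{(\lambda_p-\lambda_q)(\lambda_p-\lambda_r)}\,\sigma(dp)
\label{parseval}
\end{equation}
for $q,r\in\Pi$ with $\Im q>0>\Im r$. Apply the residue theorem to
$$
G(z)=\frac{2(z+\rho)\,m(z)}{(\lambda_z-\lambda_q)(\lambda_z-\lambda_r)}
$$
in the half-disc $z\in\Pi$, $|z+\rho|<R$, where $R\in\rho+\theta+\frac12+\Z$
is large. There is no pole on the diameter. Indeed, $c$ has only real zeros,
and a double zero at $-\rho$ would require both $\rho+\theta$ and
$\rho-\alpha$ to be integers, whereas $\theta+\alpha\notin\Z$.

{\it The poles.} The residues at $q$ and $r$ add up to the left-hand side of
(\ref{parseval}). By (\ref{norm}), the residue of $2(z+\rho)m(z)$ at $p\in S$
is $-d(p)^2/\|\phi_p\|^2$. So the residue of $G$ at $p$ is minus the
corresponding term on the right of (\ref{parseval}).

{\it The arc.} We have
$$
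m(z)=-\frac{\sin\pi\theta}{\pi}\cdot\frac{\sin\pi z}{\sin\pi(z-\theta)}\cdot
\frac{\Gamma(z+1)\Gamma(z+\beta+1)}{\Gamma(z+\alpha+1)\Gamma(z+2\rho)}.
$$
The middle factor is bounded on the arcs, and the last is $O(R^{-2\alpha})$.
So the integral over the arc tends to $0$ as $R\to\infty$.

{\it The diameter.} For $z=-\rho+is$ we have $d(z)=|\Gamma(\rho+is)|^{-2}$,
and the reflection formula gives
$$
m(z)=-\frac{\sin\pi\theta}{\pi}\,d(z)\,|\Gamma(\rho-\alpha+is)|^2\,
\frac{\sin\pi(z+\alpha)}{\sin\pi(z-\theta)}.
$$
Moreover,
$$
\Im\frac{\sin\pi(z+\alpha)}{\sin\pi(z-\theta)}
=-\frac{\sin\pi(\theta+\alpha)\sinh2\pi s}{2\,|\sin\pi(\theta+\rho+is)|^2},
\qquad
\frac1{|\Gamma(2is)|^2}=\frac{2s\sinh2\pi s}{\pi}.
$$
Hence $\frac{2s}\pi\Im m(z)=d(z)^2\nu(s)$. The diameter is traversed
downwards. Pairing $s$ with $-s$, we find that its contribution to
$\frac1{2\pi i}\oint G\,dz$ is
$$
\frac2\pi\int_0^R\frac{s\Im m(z)\,ds}{(\lambda_z-\lambda_q)(\lambda_z-\lambda_r)}
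=\int_0^R\frac{d(z)^2\,\nu(s)\,ds}{(\lambda_z-\lambda_q)(\lambda_z-\lambda_r)}.
$$

Letting $R\to\infty$ gives (\ref{parseval}). For $r=\bar q$ the integrand is
positive, so $Uf_q\in L^2(\sigma)$. The integral therefore converges
absolutely in all cases.\hfill$\square$

\punct{Density}
We use twice the {\it uniqueness theorem for the Stieltjes transform}. Let
$\mu$ be a locally finite complex measure on a closed set $E\subsetneq\R$,
with $\int(1+|x|)^{-1}d|\mu|<\infty$. If $\int(x-\zeta)^{-1}d\mu(x)$ vanishes
on a set with a limit point in $\C\setminus E$, then $\mu=0$. This follows
from the Stieltjes inversion formula, since $\C\setminus E$ is connected.

Let $\cH_1=L^2((1+x)^\rho\,kw\,dx)$. This space is densely and continuously
embedded in $\cH$. It contains the elements of $\cH$ with bounded support,
and the $\phi_q$ with $\Re q\ge0$. Since $\rho>0$, each functional
$f\mapsto Uf(p)$ is continuous on $\cH_1$.

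\smallskip

{\sc Lemma.} {\it The space $W$ is dense in $\cH_1$.}

\smallskip

{\sc Proof.} A continuous functional on $\cH_1$ has the form
$f\mapsto\int fgw\,dx$, where $\int|g|^2(1+x)^{-\rho}w\,dx<\infty$. Suppose
that it vanishes on $W$. By analytic continuation it vanishes on all $\phi_q$
with $\Re q\ge0$.

For $n=0,1,2,\dots$, the function $\phi_n$ is a polynomial of degree exactly
$n$ on $(0,1)$ and is zero on $(1,\infty)$. By the Weierstrass theorem,
$g=0$ on $(0,1)$. Therefore $\int_1^\infty Q_q\,gw\,dx=0$ for non-integer
$q>0$, and by continuity for $q=n$ as well.

The calculation of (\ref{I}) for $x>1$ uses only $p+\alpha>-1$ and
$p+\beta>-1$. Applying it with $p=n$, and integrating by parts $n$ times, we
get
$$
w(x)Q_n(x)=\mathrm{const}\int_0^1\frac{t^n(1-t)^nw(t)}{(x-t)^{n+1}}\,dt
=\int_0^1\frac{R_n(t)\,w(t)}{x-t}\,dt .
$$
Here $R_n$ is a nonzero multiple of $w^{-1}(d/dt)^n[t^n(1-t)^nw]$, a
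polynomial of degree exactly $n$. Consequently,
$$
\int_0^1R_n(t)\,w(t)\Bigl(\int_1^\infty\frac{g(x)\,dx}{x-t}\Bigr)dt=0,
\qquad n=0,1,2,\dots
$$
Fubini's theorem applies because $\int_1^\infty|g|\,Q_0\,w\,dx<\infty$. By
the Weierstrass theorem again, the inner integral vanishes on $(0,1)$. The
uniqueness theorem now gives $g=0$ on $(1,\infty)$.\hfill$\square$

\punct{End of the proof of Theorem 2}
By the last two lemmas, $U|_W$ extends to an isometry $\cH\to L^2(\sigma)$.
On $\cH_1$ this extension is still given by $\{f,\psi_p\}$. Indeed, if
elements of $W$ converge to $f$ in $\cH_1$, then their transforms converge
both in $L^2(\sigma)$ and pointwise.

Finally, let $h\in L^2(\sigma)$ be orthogonal to the range. By (\ref{test}),
$$
\int_\Sigma\frac{\overline{h(p)}\,d(p)}{\lambda_p-\zeta}\,\sigma(dp)=0
$$
for all $\zeta=\lambda_q$ in an open subset of the upper half-plane. The map
$p\mapsto\lambda_p$ is injective on $\Sigma$, and its image is the union of
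$(-\infty,0)$ and a sequence tending to $+\infty$. By the uniqueness theorem,
$\overline{h(p)}\,d(p)=0$ almost everywhere. Since $d$ has no zeros on
$\Sigma$, we get $h=0$. So the isometry is onto.\hfill$\square$

\end{document}
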